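# A short proof of the explicit formulas for Willmore surfaces of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandel expressed all Willmore surfaces of revolution in Jacobi theta functions, and deduced symmetry and symmetry breaking for the Dirichlet problem. We give short proofs of these results. The main point is to write Jacobi's addition formula in terms of the hyperbolic curvature and to differentiate it at a point, possibly non-real, where the curvature equals 2. The rest is linear algebra in dimension three. Orbitlike and wavelike curves are treated together, and Lamé's equation is not used.

## 1. Setting and results

Let $\mathbb H=\{(x,y):y>0\}$ be the hyperbolic plane. A unit-speed curve $\gamma=(x,y)$ in $\mathbb H$ with curvature $\kappa$ is a solution of
$$x'=y\cos\phi,\qquad y'=y\sin\phi,\qquad \phi'=\kappa-\cos\phi. \tag{1}$$
For a given smooth $\kappa$ on $\mathbb R$, every initial value with $y>0$ determines a unique global solution. Rotating $\gamma$ about the $x$-axis gives a Willmore surface exactly when $\gamma$ is an *elastica* [LS2, BG], that is, when
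$$\kappa''=\kappa-\tfrac12\kappa^3. \tag{2}$$
Then $\mu=\kappa^2-\kappa'^2-\frac14\kappa^4$ is constant.

The solutions of (2) are classical [LS1]. We list them up to a shift of $s$ and up to sign; the reflection $x\mapsto-x$ changes the sign of $\kappa$. The solutions $0$, $\sqrt2$ and $2\operatorname{sech}s$ give elementary curves: geodesics, circles, and isometric images of the catenary $(s,\cosh s)$. All others are *orbitlike* (O) or *wavelike* (W):
$$
\begin{array}{lllll}
\text{(O)}&\kappa=2\lambda\operatorname{dn}(\lambda s),&\lambda=(2-k^2)^{-1/2},&\mu=4\lambda^4k'^2,&0<k<1,\\[2pt]
\text{(W)}&\kappa=2\lambda k\operatorname{cn}(\lambda s),&\lambda=(2k^2-1)^{-1/2},&\mu=-4\lambda^4k^2k'^2,&2^{-1/2}<k<1.
\end{array}
$$
Here $k$ is the modulus and $k'=\sqrt{1-k^2}$. The problem is to solve (1) in closed form in these two cases. Put
$$m=\sqrt{|\mu|},\qquad \varepsilon=\operatorname{sign}\mu,\qquad \kappa_0=\kappa(0),\qquad h=\tfrac12\kappa_0^2,$$
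so that $\mu=\kappa_0^2-h^2$.

### The formulas

Let $K,E$ be the complete elliptic integrals. Let $H,H_1,\Theta_1,\Theta$ be Jacobi's functions of $u$, namely $\vartheta_1,\vartheta_2,\vartheta_3,\vartheta_4$ evaluated at $\pi u/2K$ with nome $e^{-\pi K(k')/K}$. The last three are even, $\Theta$ has no zeros in $|\operatorname{Im}u|<K(k')$, and
$$H/\Theta=\sqrt k\,\operatorname{sn},\qquad H_1/\Theta=\sqrt{k/k'}\,\operatorname{cn},\qquad \Theta_1/\Theta=\operatorname{dn}/\sqrt{k'}; \tag{3}$$
see [WW, Chs. XXI–XXII]. Set $\theta(s)=\Theta(\lambda s)$ and
$$
\begin{array}{llll}
\text{(O)}&g(s)=H_1(\lambda s),&\alpha=-i\beta/\lambda,&\beta=\operatorname{sn}^{-1}(k',k'),\\[2pt]
\text{(W)}&g(s)=\Theta_1(\lambda s),&\alpha=\beta/\lambda,&\beta=\operatorname{sn}^{-1}(k'/k,k).
\end{array}
$$
In case (O), $\operatorname{dn}(-i\beta,k)=\operatorname{dn}(\beta,k')/\operatorname{cn}(\beta,k')=1/\lambda$. In case (W), $k\operatorname{cn}\beta=1/\lambda$. The identity defining $\mu$ also holds for complex $s$. So in both cases $\theta(\alpha)\ne0$ and
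$$\kappa(\alpha)=2,\qquad \nu:=\kappa'(\alpha)\ \text{ satisfies }\ \nu^2=-\mu. \tag{4}$$
We shall see that $g(\alpha)\neq0$. Define
$$U_\pm(s)=h\,\frac{\theta(0)}{g(\alpha)}\,\frac{g(s\pm\alpha)}{\theta(s)}\,e^{\mp s\theta'(\alpha)/\theta(\alpha)},$$
$$Y=(Y_1,Y_2,Y_3)=\Big(-\frac{m}{2\nu}(U_+-U_-),\ \frac12(U_++U_-),\ \kappa\Big).$$
The symbols $\cdot$ and $\times$ denote the Euclidean products in $\mathbb R^3$.

**Theorem 1 (explicit formulas; [M, Theorems 4 and 5]).** *Let $\kappa$ be as in* (O) *or* (W). *Then $Y$ is real on $\mathbb R$, and the unit-speed curves in $\mathbb H$ with curvature $\kappa$ are exactly the curves*
$$x=\frac{b\cdot Y}{a\cdot Y},\qquad y=\frac1{a\cdot Y}, \tag{5}$$
*where $a,b\in\mathbb R^3$ satisfy*
$$m\,a\times b=(-\varepsilon a_1,-a_2,a_3),\qquad a_3>0\ \text{in case (O)},\qquad a_2>0\ \text{in case (W)}. \tag{6}$$
*Along such a curve,*
$$\mu a_3y=\kappa+\kappa'\sin\phi-\tfrac12\kappa^2\cos\phi,\qquad \mu(a_3x-b_3)=\kappa'\cos\phi+\tfrac12\kappa^2\sin\phi. \tag{7}$$

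Section 4 translates this into the notation of [M].

Call $\gamma:[0,L]\to\mathbb H$ *symmetric* if $x(L-s)=-x(s)$ and $y(L-s)=y(s)$. Symmetric Dirichlet data are data with
$$x(L)=-x(0),\qquad y(L)=y(0),\qquad \phi(0)+\phi(L)\in2\pi\mathbb Z. \tag{8}$$

**Theorem 2 (symmetry).** *Let $\gamma$ be any elastica satisfying* (8) *with $x(0)\ne0$, and put*
$$q=\cos\phi(0)+\frac{y(0)}{x(0)}\sin\phi(0).$$
*Then $\gamma$ is symmetric or $\kappa(0)+\kappa(L)=2q$. In particular, if $\pm q\notin(0,2)$, every orbitlike solution with $\pm\kappa>0$ is symmetric.*

The last sentence is [M, Theorem 2].

**Theorem 3 (symmetry breaking; [M, Theorem 3]).** *For every $y_0>0$ there are uncountably many nonsymmetric elasticae with $\gamma(0)=\gamma(L)=(0,y_0)$ and $e^{i\phi(0)}=e^{i\phi(L)}=1$.*

### Earlier proofs

Langer and Singer [LS1] found the Killing field of an elastica. They and Bryant–Griffiths [BG] used this conservation law to reduce the problem to quadratures. Müller and Spener [MS] use the same field to obtain a separable complex equation for a normalized curve, also under a length constraint. Tu [T] recently combined two first integrals into an implicit first-order equation. To reach Theorem 1 by quadrature, one must still evaluate an elliptic integral of the third kind in two parameter ranges and undo the normalization.

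The closed formulas that I know of pass through Hermite's solution of Lamé's equation.

- Heller [He] treats the larger class of constrained elasticae using the Schwarzian derivative and the Miura transformation. The resulting curve lies in $\mathbb{CP}^1$ and is then placed in the space form by a Möbius transformation.
- Bobenko, Hoffmann and Sageman-Furnas [BHS] obtain theta formulas for families of area-constrained elasticae from isothermic surfaces.
- Mandel [M] derives a differential equation for a distance function and transforms it into Lamé's equation. He quotes the solutions of that equation and a theorem on their products. His proof uses nine preparatory propositions and an appendix, with separate computations for necessity and sufficiency in each of the two cases.

### What is new

The results are Mandel's, except that Theorem 2 now covers all elasticae. The contribution is the proof, which has four simplifications.

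1. A single identity, (10) below, evaluated where $\kappa=2$, gives all the special-function theory needed for Theorem 1 in both cases. No second-order equation is solved and no integral is reduced to normal form.
2. The proof never divides by $\kappa$ or $a_3$. Inflection points and the exceptional family $a_3=0$ need no separate treatment.
3. The coefficient conditions are read off from one $3\times3$ matrix at $s=0$. This gives necessity and sufficiency at once.
4. Theorem 2 follows from one reflection. It needs neither the formulas nor Mandel's reduction of the Dirichlet problem [M, Theorem 6].

The tools are classical. System (9) is the Frenet system of the hyperboloid model, and $P$ represents the Langer–Singer field. Differentiating an addition formula logarithmically is Jacobi's device [WW, §22.74]. The comparison of $\kappa(0)-\kappa(L)$ with $\kappa(0)^2-\kappa(L)^2$ in Theorem 2 is Mandel's idea. No result of [M] is used.

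## 2. Proof of Theorem 1

Let $\eta=\operatorname{diag}(1,-1,-1)$ and $\langle V,W\rangle=V^T\eta W$, extended bilinearly to $\mathbb C^3$. Consider the linear system
$$V'=MV,\qquad M=\begin{pmatrix}0&1&0\\1&0&\kappa\\0&-\kappa&0\end{pmatrix}. \tag{9}$$
The matrix $M$ is skew for $\langle\cdot,\cdot\rangle$, so the product of any two solutions is constant. Equation (2) says precisely that
$$P=(\kappa,\ \kappa',\ -\tfrac12\kappa^2)$$
solves (9). Moreover $\langle P,P\rangle=\mu$.

To a triple $(x,y,\phi)$ with $y>0$ we attach the vectors
$$A=\frac1y(1,-\sin\phi,-\cos\phi),\qquad D=(0,\cos\phi,-\sin\phi),\qquad B=xA+D.$$

**Lemma 1.** *Along any solution of* (1), *$A$ and $B$ solve* (9). *A pair of real vectors $(A,B)$ comes from some triple $(x,y,\phi)$ if and only if $A\times B=\eta A$ and $A_1>0$.*

*Proof.* From (1),
$$A'=\frac1y(-\sin\phi,\ 1-\kappa\cos\phi,\ \kappa\sin\phi)=MA,$$
$$x'A+D'=(\cos\phi,\ -\kappa\sin\phi,\ -\kappa\cos\phi)=MD.$$
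Hence $B'=MB$. Also $A\times B=A\times D=\eta A$.

Conversely, $A\times B=\eta A$ implies $\langle A,A\rangle=0$. If $A_1>0$, then $A$ has the stated form for some $y>0$ and $\phi$. Now $A\times(B-D)=0$, so $B=xA+D$ for some $x$. ∎

It therefore suffices to find two more solutions of (9). Put
$$\rho=\kappa^2-\mu=\kappa^2+\nu^2=\kappa'^2+\tfrac14\kappa^4.$$
This is positive on $\mathbb R$, since $\kappa=\kappa'=0$ would force $\mu=0$.

**Lemma 2.** *On $\mathbb R$ we have $U_+U_-=\rho$ and $U_\pm'/U_\pm=(\kappa\kappa'\pm\frac12\nu\kappa^2)/\rho$.*

*Proof.* Jacobi's addition formulas [DLMF, 20.7.7–8] are
$$\Theta(0)^2H_1(u+v)H_1(u-v)=H_1(u)^2\Theta(v)^2-\Theta_1(u)^2H(v)^2,$$
$$\Theta(0)^2\Theta_1(u+v)\Theta_1(u-v)=\Theta_1(u)^2\Theta(v)^2-H_1(u)^2H(v)^2.$$
Divide by $\Theta(u)^2\Theta(v)^2$. By (3) and $\operatorname{dn}^2=1-k^2\operatorname{sn}^2=k'^2+k^2\operatorname{cn}^2$, the right sides become
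$$\frac{\operatorname{dn}^2u\,\operatorname{dn}^2v-k'^2}{kk'}\qquad\text{and}\qquad\frac{k^2\operatorname{cn}^2u\,\operatorname{cn}^2v+k'^2}{k'}.$$
Thus in both cases, with a constant $c\ne0$,
$$\boxed{\,g(s+t)\,g(s-t)=c\,\theta(s)^2\,\theta(t)^2\,\big(\kappa(s)^2\kappa(t)^2-4\mu\big).\,} \tag{10}$$

At $t=\alpha$ the last factor is $4\rho(s)$. So $g(s\pm\alpha)\ne0$ for real $s$, and $U_+U_-$ is a constant multiple of $\rho$. Both equal $h^2$ at $s=0$, so $U_+U_-=\rho$.

By (4), the logarithmic $t$-derivative of (10) at $t=\alpha$ is
$$\frac{g'}{g}(s+\alpha)-\frac{g'}{g}(s-\alpha)-2\frac{\theta'}{\theta}(\alpha)=\frac{\nu\kappa(s)^2}{\rho(s)}.$$
The left side is the difference of $U_+'/U_+$ and $U_-'/U_-$. Their sum is $\rho'/\rho=2\kappa\kappa'/\rho$. ∎

**Lemma 3.** *The vectors*
$$V_\pm=\frac{U_\pm}{\rho}\Big(\rho,\ \ \kappa\kappa'\pm\tfrac12\nu\kappa^2,\ \ \pm\nu\kappa'-\tfrac12\kappa^3\Big)$$
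*solve* (9).

*Proof.* Let $V=V_\pm$. We have
$$\langle V,V\rangle=\frac{U_\pm^2}{\rho^2}\Big(\rho^2-(\kappa^2+\nu^2)(\kappa'^2+\tfrac14\kappa^4)\Big)=0,\qquad \langle V,P\rangle=\frac{\kappa U_\pm}{\rho}\Big(\rho-\kappa'^2-\tfrac14\kappa^4\Big)=0.$$
Since $V\neq0$ is null and $P$ is not, they are independent. Their common orthogonal complement is therefore the line $\mathbb CV$.

Differentiate the two identities, using that $M$ is skew and $P'=MP$. This shows that $V'-MV$ is orthogonal to $V$ and $P$, so it is a multiple of $V$. Its first component vanishes by Lemma 2, while that of $V$ does not. Hence $V'=MV$. ∎

*Proof of Theorem 1.* Let $F$ be the matrix with columns $-\frac m{2\nu}(V_+-V_-)$, $\frac12(V_++V_-)$ and $P$. Then $F'=MF$, and the first row of $F$ is $Y$. Since $V_\pm(0)=(h,\pm\nu,-\kappa_0)$,
$$F_0:=F(0)=\begin{pmatrix}0&h&\kappa_0\\-m&0&0\\0&-\kappa_0&-h\end{pmatrix},\qquad \det F_0=m\mu,\qquad F_0^T\eta F_0=\mu\operatorname{diag}(-\varepsilon,-1,1).$$
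So $F$ is a real fundamental matrix of (9).

By Lemma 1, every solution of (1) has $A=Fa$ and $B=Fb$ with constant real vectors $a,b$. The first components read $1/y=a\cdot Y$ and $x/y=b\cdot Y$, which is (5). Pairing with $P$ gives $\langle P,A\rangle=\mu a_3$ and $\langle P,B\rangle=\mu b_3$, which is (7).

The initial values in (1) are arbitrary. By Lemma 1, a pair $(a,b)$ therefore occurs if and only if
$$F_0a\times F_0b=\eta F_0a\qquad\text{and}\qquad ha_2+\kappa_0a_3>0.$$
Multiply the equation by $F_0^T$ and use $F_0^T(F_0a\times F_0b)=(\det F_0)\,a\times b$. It becomes the equation in (6).

Taking the dot product of that equation with $a$ gives $a_3^2=\varepsilon a_1^2+a_2^2$. In case (O) we then have $|a_3|\ge|a_2|$ and $\kappa_0>h$, so $ha_2+\kappa_0a_3$ has the sign of $a_3$. In case (W) we have $|a_2|\ge|a_3|$ and $h>\kappa_0$, so it has the sign of $a_2$. ∎

## 3. Symmetry and symmetry breaking

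*Proof of Theorem 2.* Define a linear map $R$ by $R\,V(0)=\operatorname{diag}(1,-1,1)\,V(L)$ for all real solutions $V$ of (9). It is an isometry of $\langle\cdot,\cdot\rangle$. By Lemma 1 and (8),
$$RA(0)=A(0),\qquad RB(0)=-B(0).$$
Since $\langle B,B\rangle=-1$, the invariant plane $B(0)^\perp$ is Lorentzian. It contains the null vector $A(0)$. An isometry of a Lorentzian plane that fixes a nonzero null vector is the identity, because it preserves the other null line and the pairing between the two lines.

So $R$ is the reflection along $B(0)$, and $P(0)-RP(0)$ is a multiple of $B(0)$. The first and third components of $B(0)$ are $x(0)/y(0)\neq0$ and $-q\,x(0)/y(0)$, while
$$P(0)-RP(0)=\Big(\kappa(0)-\kappa(L),\ \ \kappa'(0)+\kappa'(L),\ \ -\tfrac12\big(\kappa(0)^2-\kappa(L)^2\big)\Big).$$
If this vector is nonzero, dividing its third component by its first gives $\kappa(0)+\kappa(L)=2q$.

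If it is zero, then $s\mapsto(-x,y,-\phi,\kappa)(L-s)$ solves (1)–(2) with the same initial data as $(x,y,\phi,\kappa)$, the angle being taken modulo $2\pi$. By uniqueness, $\gamma$ is symmetric.

The last assertion follows because orbitlike curves satisfy $0<\pm\kappa\le2\lambda<2$. ∎

*Proof of Theorem 3.* We first show that closed orbitlike elasticae exist, a fact due to Langer and Singer [LS1].

In case (O), let $\ell=2K/\lambda$. The functions $\kappa$ and $\theta$ have period $\ell$, and $g(s+\ell)=-g(s)$. Jacobi's zeta function $Z=\Theta'/\Theta$ satisfies $Z(0)=0$ and $Z'=\operatorname{dn}^2-E/K$ [WW, §22.731]. Hence
$$U_\pm(s+\ell)=-e^{\pm i\delta}\,U_\pm(s),\qquad \delta=2\int_0^\beta\big(K\operatorname{dn}^2(it)-E\big)\,dt.$$
On $[0,\beta]$, the function $\operatorname{dn}^2(it)$ increases from $1$ to $2-k^2$. Also $0<E<K$, and
$$\beta=\int_0^{k'}\frac{dt}{\sqrt{(1-t^2)(1-k'^2t^2)}}\le\frac{k'}{k^2}.$$
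Therefore $0<\delta\le4Kk'/k^2$. This bound tends to $0$ as $k\to1$, since $K\sim\log(4/k')$. By continuity, $\delta\in\pi\mathbb Q$ for some $k$. For this $k$, the function $Y$ has a period $L\in\ell\mathbb N$. By (5), every curve with curvature $\kappa$ has period $L$.

For $\sigma\in(0,\ell/2)$, take the solution of (1) with $(x,y,\phi)(\sigma)=(0,y_0,0)$, and set $\gamma_\sigma(s)=\gamma(\sigma+s)$ on $[0,L]$. By periodicity, $\gamma_\sigma$ has the required boundary values.

If $\gamma_\sigma$ were symmetric, then $\kappa(\sigma+s)=\kappa(\sigma+L-s)$, which gives $\kappa'(\sigma)=0$. But $\kappa'<0$ on $(0,\ell/2)$. So no $\gamma_\sigma$ is symmetric. These curves are distinct because their initial curvatures $\kappa(\sigma)$ are distinct. ∎

## 4. Translation into Mandel's notation

This section is not needed for the proofs. It checks that Theorem 1 contains the full statements of [M, Theorems 4 and 5]. Mandel's parameter $s_*$ is a shift of $s$, and we take it to be $0$.

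**The coefficients.** Writing out the three components of (6) gives the following equivalent conditions.

- In case (O): $a_3=\sqrt{a_1^2+a_2^2}>0$ and
$$(b_1,b_2)=\frac{b_3}{a_3}(a_1,a_2)+\frac1{ma_3}(-a_2,a_1).$$
- In case (W) with $a_3\ne0$: $a_2=\sqrt{a_1^2+a_3^2}$ and
$$(b_1,b_2)=\frac{b_3}{a_3}(a_1,a_2)-\frac1{ma_3}(a_2,a_1).$$
- In case (W) with $a_3=0$: $a_2=|a_1|>0$, $b_1=\operatorname{sign}(a_1)\,b_2$ and $b_3=\operatorname{sign}(a_1)/m$.

These are Mandel's conditions, except that in the last one he allows both signs of $b_3$. There $x=b_1/a_1+b_3\kappa y$, so the other sign gives the mirror image in a vertical line. That curve is again a wavelike elastica, with curvature $-\kappa$.

**The functions.** In case (W), $\kappa$ decreases at $\alpha$, so $\nu=-m$. Then $Y_{1,2}=\frac12(U_+\mp U_-)$, which is Mandel's definition of $\hat W_{1,2}$.

In case (O), $\kappa(-it)$ increases with $t$ up to $\alpha$, so $\nu=im$. Thus $Y_1+iY_2=iU_+$ and $|U_+|^2=\rho$. Mandel defines $W_1+iW_2$ as a constant multiple of
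$$\frac{H(\lambda s-K-i\beta)}{\Theta(\lambda s-K)}\,e^{\lambda sZ(i\beta)},$$
with modulus $\lambda k'$ at $\lambda s=K$. Now $H(u-K)=-H_1(u)$ and $\Theta(u-K)=\Theta_1(u)$. By (3), $\kappa(W_1+iW_2)$ is therefore a constant multiple of $U_+$.

The constant has modulus one, since $|U_+|/\kappa=\kappa/2=\lambda k'$ at $\lambda s=K$. So $(\kappa W_1,\kappa W_2)$ is a fixed rotation of $(Y_1,Y_2)$. Rotating $(a_1,a_2)$ and $(b_1,b_2)$ in the same way preserves (6), so the two sets of formulas are equivalent.

**The additional identities.** Two of Mandel's four identities are (7). The other two hold where $\kappa\neq0$. After multiplication by the Wronskian matrix of $Y_1/\kappa,\,Y_2/\kappa$ and substitution of (7), they are the equations
$$\frac{a_1Y_1+a_2Y_2}{\kappa}=\frac1{\kappa y}-a_3,\qquad \frac{b_1Y_1+b_2Y_2}{\kappa}=\frac x{\kappa y}-b_3$$
together with their first derivatives. These follow from (5). The Wronskian matrix is invertible, since its determinant is $m/2$ by Lemma 2.
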